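\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{charter}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rea}{\operatorname{Re}}
\title{\Large Closed $G_2$-structures with fixed metric:\\linear components and point evaluation}
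\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a compact seven-manifold, the closed $G_2$-structures with a given metric and orientation are known to form a finite union of real projective algebraic sets cut out by quadrics. We prove that every connected component is a projective linear space of dimension $0$, $1$, $3$ or $7$, and that every infinitesimal deformation is integrable. As a consequence, the $H^1$ distance from a compatible form to the closed ones is comparable to $\|d\varphi\|_{L^2}$. Evaluation at a point is injective on each component. It need not be injective on the whole fibre: we construct a compact manifold with two distinct closed $G_2$-structures which induce the same metric and coincide along twelve three-tori. In the invariant setting, the fixed-metric fibre of an arbitrary seven-dimensional metric Lie algebra is a union of mutually orthogonal projective subspaces of $\RP^7$. It has at most eight components, and this bound is attained.
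\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

A positive three-form on a seven-manifold carries more information than the metric and orientation which it induces. At each point, the forms sharing these data make up a real projective seven-space. We ask how much of this freedom survives when the form is required to be closed. For torsion-free forms the answer is linear, because they correspond to parallel spinors. Closedness is a quadratic condition on the spinor, and there is no evident reason for its solutions to superpose. We show that on a compact manifold they do superpose whenever they are nowhere orthogonal, and we use this to determine the components of the solution space.

We keep the conventions of Pindiprolu \cite{P}. The model positive form is
\[
 \varphi_\star=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
For a smooth seven-manifold $M$ with a smooth metric $g$ and an orientation $o$, let $\mathcal P(g,o)$ be the space of positive forms inducing $g$ and $o$. We call these forms compatible. The fixed-metric fibre is
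\[
 \Ccal(g,o)=\{\varphi\in\mathcal P(g,o):d\varphi=0\},
\]
with the $C^\infty$ topology. Forms related by a diffeomorphism are not identified. Pointwise norms are normalized so that $|\varphi|^2=7$.

A compatible form induces a spin structure $\sigma$, with real spinor bundle $S_\sigma$ of rank eight. It equals $\Phi(u)$ for a unit spinor $u$, unique up to sign, where
\[
 \Phi(s)(X,Y,Z)=-\langle X\cdot Y\cdot Z\cdot s,s\rangle
\]
for orthonormal $X,Y,Z$. Here $X\cdot X=-|X|^2$, and the oriented volume element acts as the identity. We write $B$ for the symmetric bilinear map with $B(s,s)=\Phi(s)$.

\subsection{The compact fibre}
Let $M$ be compact, connected and without boundary. The spinor of a closed form lies in the kernel $\Hcal_\sigma$ of the Dirac operator $D_\sigma$ \cite[Theorem~4.6]{ACFH}. With $\av$ denoting the average over $M$, put
\[
 Q(s,s')=\bigl(\langle s,s'\rangle-\av\langle s,s'\rangle,\ dB(s,s')\bigr),
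 \qquad
 Z_\sigma=\{[s]\in\mathbb P(\Hcal_\sigma):Q(s,s)=0\}.
\]
The main theorem of \cite{P} (Theorem~2.1 and Corollary~2.2 there) states that $[s]\mapsto\Phi(s)/|s|^2$ is a homeomorphism from the finite disjoint union of the $Z_\sigma$ onto $\Ccal(g,o)$. The fibre is therefore compact with finitely many components, and $\dim Z_\sigma\le\dim\Hcal_\sigma-1$. After Propositions~2.8 and~2.9, that paper leaves open whether a fibre can be singular or obstructed, whether its dimension is always at most seven, and whether point evaluation is injective on it. We answer all three questions.

\begin{mainresult}\label{main:linear}
Let $(M^7,g,o)$ be compact and connected, without boundary.
\begin{enumerate}
\item Every connected component of $Z_\sigma$ is $\mathbb P(W)$ for a linear subspace $W\subset\Hcal_\sigma$ of dimension $1$, $2$, $4$ or $8$. Hence $\Ccal(g,o)$ is a finite disjoint union of copies of $\RP^0$, $\RP^1$, $\RP^3$ and $\RP^7$. All four occur, and $\RP^7$ occurs exactly when $(M,g)$ is a flat torus.
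\item Evaluation at any point of $M$ embeds each component as a projective linear subspace of the $\RP^7$ of compatible forms at that point.
\item Every solution of the linearized closedness equation at $\varphi\in\Ccal(g,o)$ is tangent to the component of $\varphi$.
\item Forms $\varphi,\varphi'$ in different components satisfy $\max_M|\varphi-\varphi'|=4$, which is the largest possible distance between compatible forms.
\end{enumerate}
\end{mainresult}

For torsion-free structures, a nonempty $Z_\sigma$ is $\RP^{b_1(M)}$ by the work of Grigorian \cite{Grigorian} and Lin \cite{Lin}; see \cite[Proposition~2.15]{P}. Theorem \ref{main:linear} shows that allowing torsion creates no new type of component. The proof rests on an elliptic equation for the angle between the spinors of two closed forms, given in Proposition \ref{prop:angle}. The maximum principle then gives linearity, in Theorem \ref{thm:linear}. The restriction on the dimension needs a second global argument, and is proved in Theorem \ref{thm:dim} together with local normal forms.

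In \cite[Theorem~2.14]{P}, the distance to the fibre is bounded by an unspecified power of $\|d\varphi\|_{L^2}$ when this defect is small. Integrability of infinitesimal deformations gives the optimal power, with no smallness assumption.

\begin{mainresult}\label{main:stable}
If $\Ccal(g,o)\neq\varnothing$, there is a constant $C=C(M,g,o)$ such that every $\varphi\in\mathcal P(g,o)$ satisfies
\[
 C^{-1}\|d\varphi\|_{L^2}\le\dist_{H^1}\bigl(\varphi,\Ccal(g,o)\bigr)\le C\|d\varphi\|_{L^2}.
\]
\end{mainresult}

It is natural to expect more, namely that any two closed compatible forms meet at a constant angle. This holds for torsion-free forms and for left-invariant forms, and it would make point evaluation injective on the whole fibre. It is false.

\begin{mainresult}\label{main:example}
There is a compact connected seven-manifold with two distinct closed $G_2$-structures which induce the same metric, orientation and spin structure, and which coincide exactly along twelve disjoint three-tori. The inner product of their unit spinors takes every value in $[-1,1]$.
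\end{mainresult}

Thus the second assertion of Theorem \ref{main:linear} does not extend from a component to $Z_\sigma$. The example is the product of a circle with the double of a Kähler threefold whose Kähler form degenerates on the boundary. The threefold is obtained from the ansatz of Gibbons--Hawking \cite{GH} and Pedersen--Poon \cite{PP}. We use doubly periodic monopoles as in the neck regions of Hein--Sun--Viaclovsky--Zhang \cite{HSVZ} and Sun--Zhang \cite{SZ}. The change of sign across the boundary is modelled on the folded hyperkähler structures of Hitchin \cite{HitchinFold} and Biquard \cite{Biquard}, although our seven-dimensional metric is nondegenerate there.

\subsection{The invariant fibre}
For an oriented seven-dimensional metric Lie algebra $\mathfrak g$, let $\Ccal_{\mathfrak g}$ be the space of left-invariant closed compatible forms. It is a subset of $\mathbb P(\Delta_7)=\RP^7$, where $\Delta_7$ is the spin representation. When $\mathfrak g$ is almost-abelian, \cite[Theorem~3]{P} shows by a spectral classification that $\Ccal_{\mathfrak g}$ has at most four components, all linear. The angle equation applies to every Lie algebra.

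\begin{mainresult}\label{main:invariant}
For any $\mathfrak g$, there are mutually orthogonal subspaces $W_1,\dots,W_r\subset\Delta_7$ with
\[
 \Ccal_{\mathfrak g}=\mathbb P(W_1)\sqcup\dots\sqcup\mathbb P(W_r).
\]
In particular $r\le8$, and this bound is attained. If $\mathfrak g$ is unimodular, each $W_i$ has dimension $1$, $2$, $4$ or $8$.
\end{mainresult}

By Theorem \ref{main:example}, different components of a compact fibre need not be orthogonal. We do not know whether their number has a bound independent of the metric.

Theorems \ref{main:linear} and \ref{main:stable} are proved in Section \ref{sec:compact}, Theorem \ref{main:example} in Section \ref{sec:example}, and Theorem \ref{main:invariant} in Section \ref{sec:invariant}.

\section{The compact fixed-metric fibre}\label{sec:compact}
\subsection{Spinors and adapted triples}
An \emph{adapted triple} $(\nu,\omega,\Omega)$ is a triple of forms which, in some local coframe, reads
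\[
 \nu=e^7,\qquad\omega=e^{12}+e^{34}+e^{56},\qquad
 \Omega=\Omega_++i\Omega_-=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6).
\]
It determines the metric and orientation for which this coframe is oriented and orthonormal. Let $n$ be the vector dual to $\nu$, and call a form horizontal if $\iota_n$ annihilates it. The forms
\begin{equation}\label{eq:circle}
 \varphi_t=\nu\wedge\omega+\cos t\,\Omega_++\sin t\,\Omega_-
\end{equation}
are all compatible with this metric, and $*\varphi_0=\frac12\omega^2+\Omega_-\wedge\nu$. Conversely, a positive form and a unit vector $n$ determine a unique adapted triple for which the form is $\varphi_0$.

For a unit spinor $u$, with $\varphi=\Phi(u)$ and $\psi=*\varphi$, the map $X\mapsto X\cdot u$ is an isometry onto $u^\perp$. The spinorial form of Bryant's parametrization \cite[equation~(3.6)]{Bryant} is
\begin{equation}\label{eq:spinor}
 B(u,X\cdot u)=-\iota_X\psi,\qquad
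 \Phi(X\cdot u)=2X^\flat\wedge\iota_X\varphi-|X|^2\varphi .
\end{equation}
For the triple determined by $\varphi$ and $n$, this gives
\begin{equation}\label{eq:plane}
 \Phi(\cos t\,u+\sin t\,n\cdot u)=\varphi_{2t}.
\end{equation}

Suppose that $u,v$ are unit spinors with $\langle u,v\rangle=\cos\theta$ and $0<\theta<\pi$. Put $u_0=(u+v)/|u+v|$ and define $n$ by $v-u=2\sin(\theta/2)\,n\cdot u_0$. For the triple determined by $\Phi(u_0)$ and $n$, we obtain
\begin{equation}\label{eq:pair}
 \Phi(u)=\varphi_{-\theta},\qquad\Phi(v)=\varphi_\theta,\qquad|\Phi(u)-\Phi(v)|=4\sin\theta.
\end{equation}
The next lemma produces such pairs without prescribing their metric.

\begin{lemma}\label{lem:rescale}
\begin{enumerate}
\item Let $\nu$ be a covector on a seven-dimensional vector space which is nonzero on a line $\ell$. Let $\Omega$ be a complex volume form and $\omega$ a positive $(1,1)$-form for a complex structure on the quotient by $\ell$. For $c\in\C\setminus\{0\}$, the form $\nu\wedge\omega+\Rea(c\,\Omega)$ is positive, and its metric and orientation depend on $c$ only through $|c|$.
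\item For a positive form $\varphi$ and a vector $X$, the forms $\varphi\mp\iota_X\psi$ are positive and induce the same metric and orientation. If $X\ne0$, they are the forms $\varphi_{\pm\theta}$ of an adapted triple, with $\tan\theta=|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h>0$ with $\frac16(\omega/h)^3=\frac i8|c|^2\,\Omega\wedge\overline\Omega$. Then $(h\nu,\omega/h,c\,\Omega)$ is adapted, and multiplying its last entry by a unit complex number does not change the metric or orientation. For the second assertion, take the triple determined by $\varphi$ and $X/|X|$. Then $\varphi\mp\iota_X\psi=\nu\wedge\omega+\Omega_+\pm|X|\,\Omega_-$, and the required triple is
\begin{equation}\label{eq:rescaled}
 (\rho^{-2/3}\nu,\ \rho^{2/3}\omega,\ \rho\,\Omega),\qquad\rho=(1+|X|^2)^{1/2}.\qedhere
\end{equation}
\end{proof}

\subsection{The angle between two closed forms}
The following calculation is local. It resembles the circle reductions of Apostolov--Salamon \cite{AS} and Fowdar \cite{Fowdar}, and the Laplacian identities of Type IIA geometry \cite{FPPZ}, but no symmetry is assumed here. We write $\Delta=\operatorname{div}\nabla$.

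\begin{proposition}\label{prop:angle}
Let $(\nu,\omega,\Omega)$ be an adapted triple on a seven-manifold, and let $\theta$ be a smooth function with values in $(0,\pi)$. Suppose that $\varphi_\theta$ and $\varphi_{-\theta}$ are closed, and put $a=\iota_nd\nu$. Then $d(\sin\theta\,\Omega)=\kappa\wedge\omega$ for a horizontal primitive real $(1,1)$-form $\kappa$, and
\begin{equation}\label{eq:angle}
 \Delta\theta+2\langle a,d\theta\rangle=\tfrac12\cot\theta\,|\kappa|^2 .
\end{equation}
If $\theta$ is constant and different from $\pi/2$, then
\begin{equation}\label{eq:closedcircle}
 d(\nu\wedge\omega)=0,\qquad d\Omega=0,\qquad\nu\wedge d\nu=0.
\end{equation}
\end{proposition}
\begin{proof}
Put $\Theta=\Theta_++i\Theta_-=\sin\theta\,\Omega$ and $F=\cot\theta$. The hypothesis says that
\begin{equation}\label{eq:two}
 d\Theta_-=0,\qquad d(\nu\wedge\omega+F\Theta_+)=0.
\end{equation}
The form $\Theta_-$ is closed and horizontal, so it descends to the local space of flow lines of $n$. On this oriented six-manifold it determines $\Theta_+$ and the almost complex structure algebraically \cite{Hitchin}. Hence $\Theta_+$ also descends. The form $d\Theta=d\Theta_+$ is real and has only components of types $(3,1)$ and $(2,2)$, so it has type $(2,2)$, as in \cite[Lemma~1]{Donaldson}. Wedging with $\omega$ is an isomorphism from horizontal two-forms to horizontal four-forms. Therefore $d\Theta_+=\kappa\wedge\omega$ for a horizontal real $(1,1)$-form $\kappa$.

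Write $d\nu=\nu\wedge a+\beta$ with $\beta$ horizontal, and let a subscript $h$ denote the horizontal part of a form. The two components of the second equation in \eqref{eq:two} are
\begin{equation}\label{eq:components}
 (d\omega)_h=a\wedge\omega+n(F)\,\Theta_+,\qquad
 \beta\wedge\omega=-(dF)_h\wedge\Theta_+-F\kappa\wedge\omega .
\end{equation}
Since $\omega\wedge\Theta_-=0$ and $d\Theta_-=0$, we have $d\omega\wedge\Theta_-=0$. Wedging the first equation with $\Theta_-$ therefore gives $n(F)=0$. Wedging it with $\Theta_+$ gives $(d\omega)_h\wedge\Theta_+=0$. The horizontal part of $d(\omega\wedge\Theta_+)=0$ is then $\kappa\wedge\omega^2=0$, so $\kappa$ is primitive.

For a horizontal vector $Y$, we have
\[
 Y^\flat\wedge\Omega_+=-\iota_Y\Omega_-\wedge\omega,\qquad
 \iota_Y\Omega_-\wedge\Omega_+=-2*_6Y^\flat,
\]
where $*_6$ is the horizontal Hodge star. It suffices to check these identities for $Y=e_1$, when $\iota_Y\Omega_-=e^{36}+e^{45}$. The second equation in \eqref{eq:components} now gives
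\begin{equation}\label{eq:beta}
 \beta=\iota_{\nabla F}\Theta_--F\kappa,\qquad
 \beta\wedge\Theta_+=-2\sin^2\theta\,{*_6}dF=2*_6d\theta .
\end{equation}
As $*d\theta=-\nu\wedge*_6d\theta$, it follows that
\[
 \nu\wedge d\nu\wedge\Theta_+=-2*d\theta .
\]
We differentiate this identity. The right side gives $-2\Delta\theta\,\vol$, and the left side gives
\[
 2\nu\wedge a\wedge\beta\wedge\Theta_+-\nu\wedge\beta\wedge\kappa\wedge\omega
 =\bigl(4\langle a,d\theta\rangle-F|\kappa|^2\bigr)\vol .
\]
Here we used that $\iota_{\nabla F}\Theta_-$ has type $(2,0)+(0,2)$, and that $\kappa^2\wedge\omega=-|\kappa|^2\,\omega^3/6$ for a primitive $(1,1)$-form. This proves \eqref{eq:angle}.

If $\theta$ is constant and $F\ne0$, then \eqref{eq:angle} gives $\kappa=0$. Hence $d\Omega=0$, and the remaining equations in \eqref{eq:closedcircle} follow from \eqref{eq:two} and \eqref{eq:beta}.
\end{proof}

\begin{corollary}\label{cor:max}
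Let $M$ be compact and connected, and let $\theta:M\to[0,\pi/2]$ be continuous. Suppose that on $\{\theta>0\}$ the function $\theta$ is smooth, and that there is an adapted triple on this set for which $\varphi_{\pm\theta}$ are closed. Then $\theta$ is constant.
\end{corollary}
\begin{proof}
We may assume that the maximum of $\theta$ is positive. On $\{\theta>0\}$, equation \eqref{eq:angle} gives $\Delta\theta+2\langle a,d\theta\rangle\ge0$. By Hopf's strong maximum principle \cite[Theorem~3.5]{GT}, the set where the maximum is attained is open. It is also closed and nonempty.
\end{proof}

\subsection{Linear components and the local structure}
For the rest of this section, $M$ is compact, connected and without boundary. Call a linear space $W$ of spinors \emph{admissible} if $Q$ vanishes on $W\times W$. Equivalently, all its elements have constant length and define closed three-forms. Inner products in $W$ are then constant. As observed in \cite[Proposition~2.5]{P}, evaluation at a point is therefore injective on $W$, and $\dim W\le8$.

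\begin{theorem}\label{thm:linear}
Let $u$ be a unit spinor for which $\varphi=\Phi(u)$ is closed, and let $W$ be a maximal admissible space containing $u$.
\begin{enumerate}
\item Every $\varphi'\in\Ccal(g,o)$ with $|\varphi'-\varphi|<4$ everywhere is defined by a spinor in $W$. The component of $[u]$ in $Z_\sigma$ is $\mathbb P(W)$.
\item If $X$ is a vector field with $d(\iota_X\psi)=0$, then $X\cdot u\in W$. Consequently
\begin{equation}\label{eq:kernel}
 \{b\in\Hcal_\sigma:Q(u,b)=0\}=W.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that two solutions which are nowhere orthogonal superpose. Let $v,w$ be unit spinors defining closed forms, with $\langle v,w\rangle=\cos\theta>0$ everywhere. By \eqref{eq:pair} and Corollary \ref{cor:max}, the function $\theta$ is constant. If $\theta=0$, then $v=w$. Otherwise \eqref{eq:closedcircle} and \eqref{eq:plane} show that the span of $v$ and $w$ is admissible. In either case $Q(v,w)=0$.

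Now suppose that $|\varphi'-\varphi|<4$. The form $\varphi'$ is a section of $\mathbb P(S_\sigma)$, and by \eqref{eq:pair} it is nowhere orthogonal to $u$. It therefore has a global unit lift $v$ with $\langle u,v\rangle>0$. By compactness, $\langle w,v\rangle>0$ for all $w$ in a neighbourhood of $u$ in $W$. The preceding paragraph gives $Q(w,v)=0$ on this neighbourhood, and hence on all of $W$ by linearity. Thus $W+\R v$ is admissible, and $v\in W$ by maximality.

The same argument applies with $u$ replaced by any unit element of $W$. Hence $\mathbb P(W)$ is open in $Z_\sigma$. Being compact and connected, it is a component. In particular, $W$ contains every admissible space through $u$.

For the second assertion, the forms $\varphi\mp\iota_X\psi$ are closed. By Lemma \ref{lem:rescale}, Corollary \ref{cor:max} applies to $\theta=\arctan|X|$ and the triple \eqref{eq:rescaled} on $\{X\ne0\}$. So $|X|$ is constant. If $X\neq0$, then \eqref{eq:closedcircle} holds for the rescaled triple. It also holds for the triple determined by $\varphi$ and $X/|X|$, since $\rho$ is constant. The span of $u$ and $X\cdot u$ is therefore admissible, and $X\cdot u\in W$.

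Finally, if $Q(u,b)=0$, then $b=cu+X\cdot u$ with $c$ constant. Equation \eqref{eq:spinor} gives $d(\iota_X\psi)=0$, so $b\in W$.
\end{proof}

By \eqref{eq:spinor}, the equation $d(\iota_X\psi)=0$ is the linearization of closedness in $\mathcal P(g,o)$. We have thus proved the last three assertions of Theorem \ref{main:linear}. In particular, the obstruction map of \cite[Theorem~2.6]{P} vanishes identically.

\begin{remark}
Compactness is needed for integrability. On flat $\R^7$, every linear vector field $X\in\mathfrak g_2$ satisfies $d(\iota_X\psi)=0$. However, every closed compatible form on $\R^7$ is constant \cite[Subsection~2.4]{P}.
\end{remark}

\subsection{The dimension of a component}
For parallel spinors, the dimension is restricted because the cross product of parallel vector fields is parallel. The analogous statement for closed forms is true, but it is no longer local.

\begin{proposition}\label{prop:cross}
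Let $s$ be a unit spinor, let $e_1,e_2$ be orthonormal vector fields, and put $e_3=e_1\times e_2$, using the cross product of $\Phi(s)$. If $s,\ e_1\cdot s,\ e_2\cdot s$ span an admissible space, then so do
\[
 s,\quad e_1\cdot s,\quad e_2\cdot s,\quad e_3\cdot s .
\]
Moreover, $de^i=\alpha\wedge e^i$ for $i=1,2,3$, where $\alpha$ is a closed one-form lying pointwise in the span of $e^1,e^2,e^3$.
\end{proposition}
\begin{proof}
The product $e_1\cdot e_2\cdot e_3$ commutes with each $e_i$ and sends $s$ to $-s$. Hence the $e_i$ act on the span of the four spinors as imaginary unit quaternions. Put $u=e_3\cdot s$ and $\varphi=\Phi(u)$. The given admissible space is spanned by $e_1\cdot u$, $e_2\cdot u$ and $e_3\cdot u$, and $\varphi(e_1,e_2,e_3)=1$. We do not yet know that $\varphi$ is closed.

Let $H$ be the orthogonal complement of $e_1,e_2,e_3$. There are global two-forms $\omega_i$ on $H$ with $\varphi=e^{123}+\sum e^i\wedge\omega_i$. Any unit covector $e^4$ on $H$ extends to an orthonormal coframe in which
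\begin{equation}\label{eq:triple}
 \omega_1=e^{45}+e^{67},\qquad\omega_2=e^{46}-e^{57},\qquad\omega_3=-e^{47}-e^{56}.
\end{equation}
By \eqref{eq:spinor}, our hypothesis is that the forms
\begin{equation}\label{eq:six}
 e^i\wedge\omega_j+e^j\wedge\omega_i\quad(i\ne j),\qquad
 e^{123}+2e^i\wedge\omega_i-\sum_ke^k\wedge\omega_k
\end{equation}
are closed. Repeated indices are not summed in this proof.

Every constant unit combination $n$ of the $e_i$ preserves a plane in the admissible space, by the quaternion relations. Applying \eqref{eq:closedcircle} to this plane gives $n^\flat\wedge dn^\flat=0$. Thus $de^i=\alpha_i\wedge e^i$ and, by polarization, $(\alpha_i-\alpha_j)\wedge e^{ij}=0$. Since $\alpha_i$ is determined only modulo $e^i$, we may take all the $\alpha_i$ equal to a single form $\alpha$. Then $d\alpha\wedge e^i=0$ for all three values of $i$, so $d\alpha=0$.

Locally, write $\alpha=d\log\lambda$ and $e^i=\lambda\,dx^i$, and put $\varpi_i=\lambda\omega_i$. Closedness of \eqref{eq:six} becomes
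\begin{equation}\label{eq:ab}
 dx^i\wedge d\varpi_j+dx^j\wedge d\varpi_i=0\quad(i\neq j),\qquad
 dx^i\wedge d\varpi_i=dx^{123}\wedge d(\lambda^3).
\end{equation}
The vector fields $\partial_k=\lambda e_k$ preserve the foliation tangent to $H$. Their Lie derivatives $\Lcal_k$ therefore act on forms along its leaves. Let $d_H$ be the exterior derivative along the leaves, and let $Y=-[\partial_1,\partial_2]$, which is tangent to $H$. Separating \eqref{eq:ab} by the number of factors $dx^k$, we find along the leaves
\begin{equation}\label{eq:leaf}
 d_H\varpi_j=0,\qquad\Lcal_k\varpi_j=\delta_{jk}\,\zeta,\qquad\iota_Y\varpi_3=d_H(\lambda^3),
\end{equation}
for a two-form $\zeta$ independent of $j$. The last equation also holds after cyclic permutation of the indices.

For $j\neq k$ we have $\zeta\wedge\varpi_j=\Lcal_k(\varpi_k\wedge\varpi_j)=0$. So $\zeta$ is anti-self-dual for the orientation $\vol_H=e^{4567}$. Moreover,
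\[
 \Lcal_1\zeta=\Lcal_1\Lcal_2\varpi_2=[\Lcal_1,\Lcal_2]\varpi_2=-d_H\iota_Y\varpi_2 .
\]
Applying $\Lcal_1$ to $\zeta\wedge\varpi_1=0$ now gives
\begin{equation}\label{eq:geodesic}
 d_H(\iota_Y\varpi_2\wedge\varpi_1)=\zeta\wedge\zeta=-|\zeta|^2\vol_H .
\end{equation}
In the coframe \eqref{eq:triple} we have $\iota_{e_7}\omega_3=e^4$ and $\iota_{e_7}\omega_2\wedge\omega_1=e^{567}=*_He^4$. With $\alpha_H=\alpha|_H$, it follows from \eqref{eq:leaf} that
\[
 \iota_Y\varpi_2\wedge\varpi_1=\lambda*_Hd_H(\lambda^3)=3\lambda^4*_H\alpha_H .
\]
Hence \eqref{eq:geodesic} reads $d_H{*_H}\alpha_H=-\bigl(4|\alpha_H|^2+\frac13\lambda^{-4}|\zeta|^2\bigr)\vol_H$. The six-form $\Psi=e^{123}\wedge*_H\alpha_H$ is globally defined, and
\begin{equation}\label{eq:stokes}
 d\Psi=-e^{123}\wedge\bigl(3|\alpha_H|^2\vol_H+d_H{*_H}\alpha_H\bigr)
 =\bigl(|\alpha_H|^2+\tfrac13\lambda^{-4}|\zeta|^2\bigr)\vol .
\end{equation}
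Stokes' theorem gives $\alpha_H=0$ and $\zeta=0$.

By \eqref{eq:leaf}, the fields $\partial_k$ now commute and $d\varpi_j=0$. Therefore $e^{123}$ and all nine forms $e^i\wedge\omega_j$ are closed. By \eqref{eq:spinor}, the forms $\Phi(u)$ and $B(u,e_i\cdot u)$ are constant combinations of these. This proves admissibility.
\end{proof}

Equation \eqref{eq:geodesic} is an analogue of the equation for the geodesic curvature of a family of Kähler--Einstein metrics, due to Schumacher \cite{Schumacher}; see \cite{BCS} for Ricci-flat fibres.

\begin{theorem}\label{thm:dim}
A maximal admissible space $W\neq0$ has dimension $1$, $2$, $4$ or $8$, and the following hold.
\begin{enumerate}
\item Each projective line in $\mathbb P(W)$ is locally the family $dy\wedge\omega_y+\Rea(e^{it}\Omega)$. Here $\omega_y$ is a one-parameter family of Kähler forms on a complex threefold with holomorphic volume form $\Omega$.
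\item If $\dim W=4$, then $\mathbb P(W)$ is locally the family
\begin{equation}\label{eq:normal}
 \lambda(x)^3dx^{123}+\sum_{i,j}R_{ij}\,dx^i\wedge\varpi_j,\qquad R\in SO(3).
\end{equation}
Here $\lambda$ is a positive function of $x\in\R^3$, and $(\varpi_j)$ is a hyperkähler triple on a four-manifold, oriented as in \eqref{eq:triple}.
\item If $\dim W=8$, then $(M,g)$ is a flat torus.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a unit $s\in W$ and write $W=\R s\oplus\mathcal E\cdot s$, where $\mathcal E$ is a space of vector fields with constant inner products. By Proposition \ref{prop:cross} and Theorem \ref{thm:linear}, the space $\mathcal E$ is closed under the cross product. Evaluation at a point identifies $\R\oplus\mathcal E$ with a subalgebra of the octonions. Its dimension is therefore $1$, $2$, $4$ or $8$.

A projective line gives an adapted triple satisfying \eqref{eq:closedcircle}. Locally $\nu=h\,dy$ with $h>0$. The closed form $\Omega$ descends to the space of flow lines of $n$, where it defines a complex structure. Closedness of $dy\wedge h\omega$ says that $\omega_y=h\omega$ is Kähler for each $y$. This proves the first assertion.

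For the second, the proof of Proposition \ref{prop:cross} gives commuting fields $\partial_k$ preserving the closed forms $\varpi_j$, and it gives $d_H\lambda=0$. These define the local product. By \eqref{eq:plane}, the unit spinors in $W$ act on the triple $(\varpi_j)$ by rotations.

Suppose finally that $\dim W=8$, and let $X\in\mathcal E$ be unit. For each unit $Y\in\mathcal E$ orthogonal to $X$, Proposition \ref{prop:cross} gives $dX^\flat=\alpha\wedge X^\flat$, with $\alpha^\sharp$ in the span of $X$, $Y$ and $X\times Y$. Two such spans can be chosen to meet only in $\R X$, so $dX^\flat=0$. Thus $M$ has a closed orthonormal coframe. Such a coframe is parallel, and $M$ is a flat torus.
\end{proof}

Torsion-free structures on a compact manifold with holonomy $G_2$, on the product of a circle with a simply connected Calabi--Yau threefold, on $T^3\times K3$, and on $T^7$ have $b_1=0,1,3,7$. They realize the four dimensions by \cite[Proposition~2.15]{P}. The same result shows that every flat torus has a component $\RP^7$. This completes the proof of Theorem \ref{main:linear}.

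\begin{corollary}
If $b_1(M)=0$, every component of $\Ccal(g,o)$ is a point or a circle. If $\pi_1(M)$ is finite and $g$ is real analytic, then $\Ccal(g,o)$ is finite.
\end{corollary}
\begin{proof}
A component of dimension at least three gives the closed form $\alpha$ of Proposition \ref{prop:cross}. If $\alpha=d\log\lambda$ globally, then $\lambda^{-1}e^1$ is closed and nowhere zero, and hence not exact. In either case $b_1(M)>0$.

If $g$ is analytic, so are its harmonic spinors. A component of positive dimension then gives an analytic foliation $\ker\nu$ of codimension one, by \eqref{eq:closedcircle}. Haefliger's theorem \cite{Haefliger} excludes such a foliation on a compact manifold with finite fundamental group.
\end{proof}

\begin{remark}
Proposition \ref{prop:cross} fails locally. On the product of a half-line with a nilpotent Lie group, take a coframe $dx^1,dx^2,dx^3,f^4,\dots,f^7$ with
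\[
 f^4=d(\lambda^3),\qquad df^5=-dx^{23},\qquad df^6=-dx^{31},\qquad df^7=dx^{12}.
\]
Define $\varpi_j$ by \eqref{eq:triple} with $f^a$ in place of $e^a$. The forms $\lambda^3dx^{123}+\sum R_{ij}dx^i\wedge\varpi_j$, for $R\in SO(3)$, have a common metric. They are closed exactly when $R$ is symmetric with trace $-1$. These rotations form an $\RP^2$.
\end{remark}

\subsection{The closedness defect}
\begin{proof}[Proof of Theorem \ref{main:stable}]
The first inequality holds because $d:H^1\to L^2$ is bounded. For the second, we begin with the projection onto the Dirac kernel used in \cite[Theorem~2.14]{P}. Let $v$ be a unit spinor, let $h$ be its $L^2$ projection to $\Hcal_\sigma$, and put $\delta=\|d\Phi(v)\|_{L^2}$. Every unit spinor satisfies $|D_\sigma v|\le\frac12|d\Phi(v)|$ by \cite[Lemma~2.12]{P}. The elliptic estimate therefore gives $\|v-h\|_{H^1}\le C\delta$.

For $w$ in a bounded subset of the finite-dimensional space $\Hcal_\sigma$, the identity
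\[
 \nabla\Phi(v)-\nabla\Phi(w)=2B(v,\nabla(v-w))+2B(v-w,\nabla w)
\]
shows that
\begin{equation}\label{eq:lipschitz}
 \|\Phi(v)-\Phi(w)\|_{H^1}+\bigl\|1-|w|^2\bigr\|_{L^2}\le C\|v-w\|_{H^1}.
\end{equation}
Taking $w=h$, we obtain $\|\Phi(v)\|_{H^1}\le C(1+\delta)$ and $\|Q(h,h)\|_{L^2}\le C\delta$.

If the theorem fails, there are unit spinors $v_j$ with $\dist_{H^1}(\Phi(v_j),\Ccal(g,o))>j\delta_j$. The $H^1$ bound forces $\delta_j\to0$. After passing to a subsequence, the spin structure is fixed and $h_j\to u$ in $\Hcal_\sigma$. The limit $u$ is a unit spinor defining a closed form. Let $W$ be its maximal admissible space, and write $h_j=w_j+b_j$ with $w_j\in W$ and $b_j\perp W$. Then $w_j\to u$ and $b_j\to0$. Since $Q(w_j,w_j)=0$,
\[
 Q(h_j,h_j)=2Q(u,b_j)+o(\|b_j\|).
\]
By \eqref{eq:kernel}, the map $Q(u,\cdot)$ is injective on the orthogonal complement of $W$ in $\Hcal_\sigma$. Hence $\|b_j\|\le C\delta_j$, and so $\|v_j-w_j\|_{H^1}\le C\delta_j$. The length of $w_j$ is constant. By \eqref{eq:lipschitz}, the closed compatible form $\Phi(w_j)/|w_j|^2$ is within $C\delta_j$ of $\Phi(v_j)$ in $H^1$. This is a contradiction.
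\end{proof}

\section{Point evaluation on the whole fibre}\label{sec:example}
In this section we prove Theorem \ref{main:example}. The maximum principle loses its sign when the angle passes through $\pi/2$, so we look for a pair of forms which become orthogonal along a hypersurface. We use $d^c=i(\bar\partial-\partial)$, for which $df+i\,d^cf$ has type $(1,0)$.

\subsection{Circle-invariant Kähler threefolds}
A Kähler threefold with a holomorphic volume form gives a closed $G_2$-structure on its product with a circle, whether or not it is Ricci-flat; see \cite{PS}. A suitable symmetry produces an isometric pair.

\begin{lemma}\label{lem:kahler}
Let $(Y,\omega)$ be a Kähler threefold with holomorphic volume form $\Omega=\Omega_++i\Omega_-$. Let $\xi$ be a vector field preserving $\Omega$, with $\iota_\xi\omega=-d\mu$. Suppose that
\begin{equation}\label{eq:MA}
 \tfrac16\omega^3=k(\mu)\,\tfrac i8\,\Omega\wedge\overline\Omega
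\end{equation}
for a smooth positive function $k$. On $Y\times S^1$, with circle coordinate $y$, the forms
\begin{equation}\label{eq:pm}
 \varphi_\pm=\omega\wedge dy+\Omega_+\pm\bigl(\iota_\xi\Omega_-\wedge dy-k(\mu)^{-1}d\mu\wedge\omega\bigr)
\end{equation}
are closed and positive, and induce the same metric and orientation. They coincide exactly where $\xi=0$, and $|\varphi_+-\varphi_-|<4$ everywhere.
\end{lemma}
\begin{proof}
Each term is closed. With $h=k(\mu)^{1/3}$, the triple $(h\,dy,\omega/h,\Omega)$ is adapted. The Hodge dual of $\omega\wedge dy+\Omega_+$ is therefore $\psi=\frac12h^{-2}\omega^2+h\,\Omega_-\wedge dy$. The bracket in \eqref{eq:pm} is $\iota_X\psi$ for $X=\xi/h$, and Lemma \ref{lem:rescale} applies.
\end{proof}

We recall the ansatz of \cite{PP}, in the form used in \cite{SZ}. Let $T$ be a complex two-torus with coordinates $z_1,z_2$, and put $A_j=\frac i2dz_j\wedge d\bar z_j$. Define the determinant of a $(1,1)$-form by $\tilde\omega^2=2(\det\tilde\omega)A_1\wedge A_2$. Suppose that a family $\tilde\omega$ of Kähler forms on $T$ and a positive function $V$, both depending on a real parameter $t$, satisfy
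\begin{equation}\label{eq:linear}
 \partial_t^2\tilde\omega+d_Td_T^cV=0.
\end{equation}
Then $\partial_t\tilde\omega+d_T^cV\wedge dt$ is closed. If it is the curvature $d\eta$ of a connection on a circle bundle, the forms
\begin{equation}\label{eq:ansatz}
 \omega=\tilde\omega+dt\wedge\eta,\qquad\Omega=(V\,dt+i\eta)\wedge dz_1\wedge dz_2
\end{equation}
are closed. They define a Kähler metric $\tilde g+V\,dt^2+V^{-1}\eta^2$ with a holomorphic volume form. The generator $\xi$ of the circle action has moment map $t$, and \eqref{eq:MA} becomes
\begin{equation}\label{eq:reducedMA}
 \det\tilde\omega=k(t)V.
\end{equation}
We seek a solution on $0<t<1$ for which $\tilde\omega$, $V$ and $k$ vanish simply at both ends. By \eqref{eq:linear}, the class of $\tilde\omega$ is an affine function of $t$. Fixed points of the circle action will change its slope.

\subsection{An approximate solution}
For small $\epsilon>0$, let $E=\C/\epsilon(\Z+i\Z)$ and $T=E\times E$, and take the circle to be $\R/\epsilon^2\Z$. The positive constants $c,C$ below are independent of $\epsilon$. On $[0,1]$, put
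\[
 a_1(t)=\min(t,2-2t),\qquad a_2(t)=\min(2t,1-t).
\]
The slope of $a_j$ drops by three at $t_j$, where $t_1=\frac23$ and $t_2=\frac13$. Fix a smooth function $k$, positive on $(0,1)$, with $k=t$ for $t\le\frac9{20}$ and $k=1-t$ for $t\ge\frac{11}{20}$. Then $V_0=a_1a_2/k$ equals $a_2$ on the first of these intervals and $a_1$ on the second.

With $p$ ranging over $\{0,\epsilon/2,i\epsilon/2\}\subset E$ and $\ell$ over the nonzero vectors of $(2\pi/\epsilon)\Z^2$, define
\[
 G(z,t)=\sum_{p,\ell}\frac{e^{i\langle\ell,z-p\rangle-|\ell||t|}}{2|\ell|},\qquad
 U(z,t)=-\sum_{p,\ell}\frac{e^{i\langle\ell,z-p\rangle-|\ell||t|}}{2|\ell|^3}.
\]
For $t\ne0$ we have $\Delta_zU=G=-\partial_t^2U$. The function $h_j=a_j(t)+G(z_j,t-t_j)$ satisfies
\[
 \Delta h_j=-\epsilon^2\sum_p\delta_{(p,t_j)}\qquad\text{on }E\times(0,1).
\]
It is thus harmonic apart from three poles with principal part $\epsilon^2/4\pi r$, where $r$ is the distance to the nearest pole. Also $G(z,t)=\epsilon\,G_1(z/\epsilon,t/\epsilon)$, where $G_1$ is independent of $\epsilon$ and decays exponentially in its last variable. In particular,
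\begin{equation}\label{eq:G}
 -C\epsilon\le G\le C(\epsilon+\epsilon^2/r).
\end{equation}

Choose cutoffs $\chi_j(t)$, equal to one for $|t-t_j|\le\frac1{20}$ and to zero for $|t-t_j|\ge\frac1{10}$. Put $U_j=\chi_j(t)\,U(z_j,t-t_j)$ and, for $t\neq t_1,t_2$,
\[
 \tilde\omega=\sum_{j=1}^2(a_j+\Delta_{z_j}U_j)A_j,\qquad V=V_0-\partial_t^2(U_1+U_2).
\]
Near the two exceptional levels these data are
\[
 (\tilde\omega,V)=\bigl(h_1A_1+(1-t)A_2,\ h_1\bigr)\ \text{ near }t_1,\qquad
 (\tilde\omega,V)=\bigl(tA_1+h_2A_2,\ h_2\bigr)\ \text{ near }t_2 .
\]
They therefore extend smoothly to the complement of six two-tori in $T\times[0,1]$, and they satisfy \eqref{eq:linear} there. They are positive for $0<t<1$ when $\epsilon$ is small. The error in \eqref{eq:reducedMA},
\[
 f_0=\log\frac{\det\tilde\omega}{kV},
\]
vanishes except where some $\chi_j$ is not locally constant. There it is $O(e^{-c/\epsilon})$, together with each of its derivatives.

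The form $\partial_t\tilde\omega+d_T^cV\wedge dt$ is a sum of two closed forms, the $j$th pulled back from the complement of the poles of $h_j$ in $E\times[0,1]$. The periods of the $j$th form are $a_j'\epsilon^2$ on a slice and $\pm\epsilon^2$ on a small sphere around a pole. Such cycles generate the second homology, so each summand is the curvature of a connection $\eta_j$ on an $\R/\epsilon^2\Z$-bundle. On the product of the two bundles, let $\eta=\eta_1+\eta_2$, and denote the forms \eqref{eq:ansatz} by $\omega_0,\Omega_0$.

Near $t_1$ we have $d\eta_1=*dh_1$. Over a disc in the second factor of $T$, we may write $\eta_2=-\gamma$ with $d\gamma=A_2$. Then
\[
 \omega_0=(h_1A_1+dt\wedge\eta_1)+d\bigl((1-t)\gamma\bigr),\qquad
 \Omega_0=\bigl((h_1dt+i\eta_1)\wedge dz_1-i\gamma\wedge dz_1\bigr)\wedge dz_2 .
\]
The forms $h_1A_1+dt\wedge\eta_1$ and $(h_1dt+i\eta_1)\wedge dz_1$ are those of a Gibbons--Hawking metric. After adding one point over each pole, they extend smoothly to a hyperkähler structure \cite{GH}. The functions $t$, $z_1$ and $r$ are smooth at the added points, and their differentials vanish there. Thus $\omega_0$ and $\Omega_0$ extend smoothly and nondegenerately. The same argument applies near $t_2$.

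We obtain a compact connected six-manifold $\overline Y$ with boundary $\{t=0\}\sqcup\{t=1\}$. Its interior $Y$ has a Kähler metric $g_0$ and a holomorphic volume form. The circle action fixes exactly six two-tori.

This geometry is uniform at scale $\epsilon^2$. In the coordinates $(z,t)/\epsilon^2$, the circle has period one. Near a pole, $h_j$ is the standard unit monopole plus a harmonic function which converges smoothly to $a_j(t_j)>0$ as $\epsilon\to0$. At rescaled distance at least one from the poles, all coefficients have bounded derivatives. Consequently, for $\frac1{20}\le t\le\frac{19}{20}$, there are charts of uniform size in which $\epsilon^{-4}g_0$ is uniformly equivalent to the Euclidean metric, and in which $\epsilon^{-4}\omega_0$, $\epsilon^{-6}\Omega_0$, $\epsilon^2\xi$ and $t$ have uniformly bounded derivatives of each order.

The region $0\le t\le\frac15$ is a product $P\times[0,\frac15]$, where $P$ is a circle bundle over $T$ and $\eta$ is pulled back from $P$. With $\varpi=A_1+2A_2$, we have there
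\begin{equation}\label{eq:collar}
 d\eta=\varpi,\qquad\omega_0=d(t\eta),\qquad\Omega_0=\bigl(d(t^2)+i\eta\bigr)\wedge dz_1\wedge dz_2,\qquad V=2t,\qquad k=t.
\end{equation}
The substitution $(t,\eta,z_1,z_2)\mapsto(1-t,-\eta,z_2,z_1)$ gives the same formulas at the other end. We describe each subsequent step only at $t=0$, and perform it at $t=1$ by this substitution, with $\mu$ replaced by $1-\mu$.

\subsection{Correction of the volume form}
We deform the structure by a circle-invariant function $w$. Near the fixed points we use $w$ as a Kähler potential. Near the boundary we keep the moment map fixed, which amounts to a Legendre transformation. The following map interpolates between these two descriptions.

Choose $\chi(t)$ equal to one for $t\le\frac1{10}$ and to zero for $t\ge\frac3{20}$, and set
\[
 x=t^2-\chi(t)\,p,\qquad\mu=t+\frac{1-\chi(t)}{2t}\,p .
\]
Then $d\mu\wedge dx=J(t,p)\,dp\wedge dt$, where $J(t,0)=1$, and where $J=1$ for $t\le\frac1{10}$ and for $t\ge\frac3{20}$. For small $p$, replace $p$ by the coordinate $q=\int_0^pJ(t,p')\,dp'$. This gives functions $x(t,q)$ and $\mu(t,q)$, independent of $\epsilon$, with $d\mu\wedge dx=dq\wedge dt$.

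For $t\le\frac15$, let $x_w$ and $\mu_w$ be their values at $q=w_t=\partial_tw$, and define
\begin{equation}\label{eq:deform}
 \omega_w=d(\mu_w\eta+d_T^cw),\qquad\Omega_w=(dx_w+i\eta)\wedge dz_1\wedge dz_2 .
\end{equation}
Both forms are closed, and $\iota_\xi\omega_w=-d\mu_w$. They also satisfy $\omega_w\wedge\Omega_w=0$. To see this, wedge throughout with $dz_1\wedge dz_2$. Then $\varpi$ may be replaced by zero, and $d_T^cw$ by $i\,d_Tw$. Since $d(d_Tw)=-dw_t\wedge dt=-d\mu_w\wedge dx_w$, we obtain
\[
 \omega_w\wedge\Omega_w=\bigl(d\mu_w\wedge\eta-i\,d\mu_w\wedge dx_w\bigr)\wedge(dx_w+i\eta)\wedge dz_1\wedge dz_2=0.
\]
For $\frac3{20}\le t\le\frac15$, the definition \eqref{eq:deform} reduces to
\begin{equation}\label{eq:potential}
 \omega_w=\omega_0+dd^cw,\qquad\Omega_w=\Omega_0,\qquad\mu_w=t+d^cw(\xi),
\end{equation}
because $d^cw=d_T^cw+V^{-1}w_t\eta$. We use \eqref{eq:potential} as the definition on $\frac15\le t\le\frac45$. For $t\le\frac1{10}$, the forms \eqref{eq:deform} are of the type \eqref{eq:ansatz}, with
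\begin{equation}\label{eq:legendre}
 \mu_w=t,\qquad\tilde\omega_w=t\varpi+d_Td_T^cw,\qquad V_w=2t-w_{tt},\qquad\eta_w=\eta+d_T^cw_t .
\end{equation}

\begin{proposition}\label{prop:solve}
For sufficiently small $\epsilon$, there is a smooth invariant function $w$ on $\overline Y$ such that $(\omega_w,\Omega_w,\mu_w)$ satisfies the hypotheses of Lemma \ref{lem:kahler} on $Y$. Near $t=0$, the function $w$ extends smoothly as an odd function of $t$, and $\tilde\omega_w/t$ is positive up to $t=0$. The corresponding statements hold at $t=1$.
\end{proposition}
\begin{proof}
We have to solve $\mathcal F(w)=0$, where
\[
 \mathcal F(w)=\log\frac{\frac16\omega_w^3}{k(\mu_w)\frac i8\,\Omega_w\wedge\overline\Omega_w},\qquad\mathcal F(0)=f_0 .
\]

\emph{The linearization.} Away from the fixed points, the derivative of $\mathcal F$ at zero is
\begin{equation}\label{eq:L}
 Lw=V^{-1}\bigl(w_{tt}+(\partial_tf_0)\,w_t\bigr)+\Delta_{\tilde g}w .
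\end{equation}
In the region \eqref{eq:potential}, the derivative is the smooth elliptic operator $\Delta_{g_0}w-(k'/k)\,d^cw(\xi)$. This equals \eqref{eq:L}, because the volume density of $g_0$ is $\det\tilde\omega=kVe^{f_0}$. In the region \eqref{eq:deform}, the first variations are $\dot x=-\chi w_t$ and $\dot\mu=(1-\chi)w_t/2t$. The derivative of $\mathcal F$ is therefore
\[
 \Bigl(\Delta_{\tilde g}w+\partial_t\dot\mu+\frac{2\dot\mu}t\Bigr)-\frac{\dot\mu}t-\frac{\partial_t\dot x}{2t}
 =\Delta_{\tilde g}w+\frac{\partial_t(2t\dot\mu-\dot x)}{2t}
 =\Delta_{\tilde g}w+\frac{w_{tt}}{2t},
\]
which is again \eqref{eq:L}.

\emph{A barrier.} Let $\vartheta$ be a nonnegative cutoff, equal to one near zero and supported in $[0,\frac1{10}]$. For a small constant $c_0>0$, put
\[
 m=\sin\pi t-c_0\,\epsilon\,\vartheta(r/\epsilon)\,r .
\]
This is a smooth function, positive on $Y$. We claim that
\begin{equation}\label{eq:barrier}
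 Lm\le-c .
\end{equation}
Where $r\ge\epsilon/10$, we have $V\,Lm=-\pi^2\sin\pi t+\pi(\partial_tf_0)\cos\pi t$ and $V\le C\sin\pi t$. The term containing $f_0$ is exponentially small and supported away from the ends, so \eqref{eq:barrier} holds. Where $r\le\epsilon/10$, the operator $VL$ acts on $m$ as the flat Laplacian of $E\times\R$. Hence
\[
 V\,Lm=-\pi^2\sin\pi t-2c_0\epsilon\,\vartheta/r+O(c_0)\le-c\,(1+\epsilon\vartheta/r)
\]
once $c_0$ is fixed sufficiently small. By \eqref{eq:G}, we have $V\le C(1+\epsilon\vartheta/r)$, and the claim follows.

\emph{Removal of the boundary.} For $t\le\frac1{10}$, write $w=t\hat w$. By \eqref{eq:legendre},
\begin{equation}\label{eq:radial}
 \mathcal F(t\hat w)=\log\det(\varpi+d_Td_T^c\hat w)-\log\Bigl(2-\hat w_{tt}-\frac2t\hat w_t\Bigr).
\end{equation}
The last operator is the radial Laplacian of $\R^3$. We accordingly form a closed eight-manifold $\widehat Y$ from $Y\times S^2$, by regarding $(0,\frac15)\times S^2$ as a punctured ball in $\R^3$ and filling in the centre, at both ends. Give it the metric $g_0+g_{S^2}$ for $\frac1{10}\le t\le\frac9{10}$. For $t\le\frac1{20}$, use the product of the metric $g_\varpi+\eta^2$ on $P$ with the Euclidean metric, and interpolate by a fixed cutoff. After multiplication by $\epsilon^{-4}$, this metric has uniform charts on all of $\widehat Y$. We use these charts to define the spaces $C^{j,\alpha}$ of $S^1\times SO(3)$-invariant functions, for a fixed $\alpha\in(0,1)$.

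Put $\mathcal N(v)=\mathcal F(\epsilon^4mv)$. Near the centre we have $m=\sin\pi t$, and $m/t$ is a smooth positive function on $\R^3$. By \eqref{eq:deform}, \eqref{eq:potential} and \eqref{eq:radial}, the expression $\mathcal N(v)$ is a smooth function of the point and the two-jet of $v$. Its derivatives in the rescaled charts are uniformly bounded when the two-jet lies in a fixed small ball. Therefore
\[
 \mathcal N(v)=f_0+\Lcal v+\mathcal R(v),\qquad\Lcal v=\epsilon^4L(mv),
\]
where $\mathcal R(0)=0$ and, on a fixed small ball in $C^{2,\alpha}$,
\begin{equation}\label{eq:quadratic}
 \|\mathcal R(v)-\mathcal R(v')\|_{C^{0,\alpha}}\le C\bigl(\|v\|_{C^{2,\alpha}}+\|v'\|_{C^{2,\alpha}}\bigr)\|v-v'\|_{C^{2,\alpha}} .
\end{equation}

\emph{The solution.} Let $K_1,K_2,K_3$ be the standard generators of the $SO(3)$-action. Adding $\epsilon^4(\xi^2+\sum K_i^2)$ to $\Lcal$ does not change it on invariant functions. It makes $\Lcal$ the restriction of an invariant operator on $\widehat Y$ which is uniformly elliptic, with uniformly bounded coefficients, in the rescaled charts. Its zeroth-order coefficient is $\epsilon^4Lm\le-c\,\epsilon^4$ by \eqref{eq:barrier}. The maximum principle gives $\|v\|_{C^0}\le C\epsilon^{-4}\|\Lcal v\|_{C^0}$. By the Schauder estimates and the Fredholm alternative, $\Lcal:C^{2,\alpha}\to C^{0,\alpha}$ is invertible with
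\[
 \|\Lcal^{-1}\|\le C\epsilon^{-4}.
\]
The solutions are invariant by uniqueness.

Since $\|f_0\|_{C^{0,\alpha}}\le Ce^{-c/\epsilon}$, estimate \eqref{eq:quadratic} shows that $v\mapsto-\Lcal^{-1}(f_0+\mathcal R(v))$ is a contraction of the ball of radius $\epsilon^5$ when $\epsilon$ is small. Its fixed point solves $\mathcal N(v)=0$. With the same orbit term added, this is an elliptic equation with smooth coefficients on $\widehat Y$, so $v$ is smooth.

A smooth radial function on $\R^3$ is a smooth even function of $t$. Hence $w=\epsilon^4mv$ is odd at the ends. Smallness of $v$ in $C^2$ ensures that $0<\mu_w<1$ on $Y$, that $\Omega_w\wedge\overline\Omega_w\neq0$, and that $\omega_w$ and $\tilde\omega_w/t$ are positive. The closed decomposable form $\Omega_w$ then defines a complex structure for which $\omega_w$ is Kähler.
\end{proof}

\subsection{Doubling}
\begin{proof}[Proof of Theorem \ref{main:example}]
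Let $\varphi_\pm$ be the forms on $Y\times S^1$ given by Proposition \ref{prop:solve} and Lemma \ref{lem:kahler}. We show that they continue across the boundary.

Near $t=0$, write $\tilde\omega_w=t\delta\,\omega_c$, where $\delta>0$ and $\det\omega_c=1$. Equation \eqref{eq:reducedMA} gives $V_w=t\delta^2$. By \eqref{eq:legendre} and the parity of $w$, the data $\delta$, $\omega_c$ and $\eta_w$ extend smoothly as even functions of $t$. Put $dz_1\wedge dz_2=\omega_a+i\omega_b$. Substituting \eqref{eq:ansatz} in \eqref{eq:pm}, we find
\[
 \varphi_\pm=\eta_w\wedge(dy\wedge dt-\omega_b)+t\delta\,(dy\wedge\omega_c+\delta\,dt\wedge\omega_a)
 \pm(dy\wedge\omega_a-\delta\,dt\wedge\omega_c).
\]
Equivalently,
\begin{equation}\label{eq:fold}
 \varphi_\pm=\eta_w\wedge(dy\wedge dt-\omega_b)+\Rea\bigl((t\delta\pm i)\,\Xi\bigr),\qquad
 \Xi=(dy+i\delta\,dt)\wedge(\omega_c-i\omega_a).
\end{equation}
At each point of $T$ there is a coframe with $\omega_c=e^{12}+e^{34}$, $\omega_a=e^{13}-e^{24}$ and $\omega_b=e^{14}+e^{23}$. In it, $\omega_c-i\omega_a=(e^1-ie^4)\wedge(e^2-ie^3)$. Thus $\Xi$ is a complex volume form transverse to $\xi$, and $dy\wedge dt-\omega_b$ is a positive $(1,1)$-form for it. The numbers $t\delta\pm i$ are nonzero and have the same modulus. By Lemma \ref{lem:rescale}, formula \eqref{eq:fold} defines positive forms with a common metric and orientation for all small $t$, of either sign.

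The reflection $(t,y)\mapsto(-t,-y)$ exchanges the two forms in \eqref{eq:fold}. Let $M$ be the product of $S^1$ with the double of $\overline Y$. Let $\jmath$ be the involution which exchanges the two halves and sends $y$ to $-y$, and define $\varphi_\pm=\jmath^*\varphi_\mp$ on the second half. Formula \eqref{eq:fold} and its counterpart at $t=1$ show that the resulting forms are smooth and positive on $M$, with a common metric and orientation. They are closed on a dense open set, and hence everywhere.

They differ along $t=0$ and $t=1$, by \eqref{eq:fold}. By Lemma \ref{lem:kahler}, they therefore coincide exactly on the products of $S^1$ with the fixed two-tori. There are six of these in each half.

It remains to compare the spinors. Write $\varphi_+=\Phi(u)$. On the two open halves, $\varphi_-$ is nowhere orthogonal to $u$ by Lemma \ref{lem:kahler}. Choose its unit lift $v$ so that $\langle u,v\rangle$ is positive on the first half and negative on the second. Near $t=0$, equations \eqref{eq:fold} and \eqref{eq:pair} provide a smooth lift whose inner product with $u$ is $t\delta/(1+t^2\delta^2)^{1/2}$. This lift agrees with $v$ on both sides, and the same holds at $t=1$. Hence $v$ is a global smooth spinor, and the two forms induce the same spin structure. The function $\langle u,v\rangle$ equals $1$ on six of the three-tori and $-1$ on the other six. Since $M$ is connected, it takes every value in $[-1,1]$.
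\end{proof}

\section{The invariant fibre on Lie groups}\label{sec:invariant}
For left-invariant forms the angle is automatically constant. Proposition \ref{prop:angle} then replaces the maximum principle, and no compactness is required.

\begin{proof}[Proof of Theorem \ref{main:invariant}]
Identify $\Delta_7$ with the invariant spinors on the simply connected group, and let $\mathcal Z\subset\Delta_7$ be the cone of those with $d\Phi(s)=0$. If $v,w\in\mathcal Z$ are not orthogonal, then \eqref{eq:pair} and Proposition \ref{prop:angle} show that their span lies in $\mathcal Z$. Equivalently, $dB(v,w)=0$.

Let $W$ be a maximal linear subspace of $\mathcal Z$, and let $v\in\mathcal Z$ be a vector which is not orthogonal to $W$. Then $dB(v,w)=0$ for $w$ in a dense subset of $W$, and hence for all $w\in W$. Maximality gives $v\in W$. If another maximal subspace $W'$ is not orthogonal to $W$, this applies to a dense subset of $W'$, so $W'=W$. The maximal subspaces are therefore mutually orthogonal, and their union is $\mathcal Z$.

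If $\mathfrak g$ is unimodular, every invariant six-form is closed. The proof of Proposition \ref{prop:cross} used compactness only to show that the right side of \eqref{eq:stokes} vanishes. Here $\Psi$ is invariant, so that proof applies. The octonion argument in Theorem \ref{thm:dim} then gives the stated dimensions.

For sharpness, we use the solvable Lie algebra $\R^3\ltimes\R^4$ which underlies Lauret's extremally Ricci-pinched example \cite{Lauret}. It has an orthonormal coframe with $de^1=de^2=de^3=0$ and $de^a=w_a\wedge e^a$, where
\[
 w_4=e^1+e^2+e^3,\qquad w_5=e^1-e^2-e^3,\qquad w_6=-e^1+e^2-e^3,\qquad w_7=-e^1-e^2+e^3 .
\]
The differential of a monomial is its product with the sum of the weights $w_a$ of its factors. Let $\varphi=\Phi(u)=e^{123}+\sum e^i\wedge\omega_i$, with $\omega_i$ as in \eqref{eq:triple}. Each of its seven monomials is closed. By \eqref{eq:spinor}, the forms $\Phi(e_k\cdot u)$ differ from $\varphi$ only in the signs of these monomials. Thus the eight orthonormal spinors $u,e_1\cdot u,\dots,e_7\cdot u$ lie in $\mathcal Z$.

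If $u'$ is any one of them, the others are $\pm e_k\cdot u'$. The form $B(u',e_k\cdot u')$ is a signed sum of the four monomials of $\iota_{e_k}\psi$, where
\[
 \psi=e^{4567}+e^{23}\wedge\omega_1+e^{31}\wedge\omega_2+e^{12}\wedge\omega_3 .
\]
These four monomials involve different subsets of $\{e^4,\dots,e^7\}$, so their differentials cannot cancel. For $k\le3$, each has the form $e^i\wedge e^{ab}$ with $w_a+w_b=\pm2e^j$ and $j\neq i$, and so is not closed. For $k\ge4$, the monomial $\iota_{e_k}e^{4567}$ has weight $-w_k$ and is not closed. Hence no two of the eight spinors lie in the same maximal subspace. By orthogonality, $\Ccal_{\mathfrak g}$ consists of exactly eight points.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACFH} I. Agricola, S. G. Chiossi, T. Friedrich and J. Höll, \emph{Spinorial description of $SU(3)$- and $G_2$-manifolds}, J. Geom. Phys. \textbf{98} (2015).
\bibitem{AS} V. Apostolov and S. Salamon, \emph{Kähler reduction of metrics with holonomy $G_2$}, Comm. Math. Phys. \textbf{246} (2004).
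\bibitem{Biquard} O. Biquard, \emph{Métriques hyperkählériennes pliées}, Bull. Soc. Math. France \textbf{147} (2019).
\bibitem{BCS} M. Braun, Y.-J. Choi and G. Schumacher, \emph{Positivity of direct images of fiberwise Ricci-flat metrics on Calabi--Yau fibrations}, arXiv:1508.00323.
\bibitem{Bryant} R. L. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of Gökova Geometry--Topology Conference 2005.
\bibitem{Donaldson} S. Donaldson, \emph{Remarks on $G_2$-manifolds with boundary}, arXiv:1802.09694.
\bibitem{FPPZ} T. Fei, D. H. Phong, S. Picard and X. Zhang, \emph{Geometric flows for the Type IIA string}, arXiv:2011.03662.
\bibitem{Fowdar} U. Fowdar, \emph{$S^1$-invariant Laplacian flow}, arXiv:2007.05130.
\bibitem{GH} G. W. Gibbons and S. W. Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B \textbf{78} (1978).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
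\bibitem{Grigorian} S. Grigorian, \emph{$G_2$-structures and octonion bundles}, Adv. Math. \textbf{308} (2017).
\bibitem{Haefliger} A. Haefliger, \emph{Structures feuilletées et cohomologie à valeur dans un faisceau de groupoïdes}, Comment. Math. Helv. \textbf{32} (1958).
\bibitem{HSVZ} H.-J. Hein, S. Sun, J. Viaclovsky and R. Zhang, \emph{Nilpotent structures and collapsing Ricci-flat metrics on K3 surfaces}, arXiv:1807.09367.
\bibitem{Hitchin} N. Hitchin, \emph{The geometry of three-forms in six dimensions}, J. Differential Geom. \textbf{55} (2000).
\bibitem{HitchinFold} N. Hitchin, \emph{Higgs bundles and diffeomorphism groups}, Surv. Differ. Geom. \textbf{21} (2016).
\bibitem{Lauret} J. Lauret, \emph{Laplacian solitons: questions and homogeneous examples}, Differential Geom. Appl. \textbf{54} (2017).
\bibitem{Lin} C. Lin, \emph{Torsion-free $G_2$-structures with identical Riemannian metric}, arXiv:1708.09119.
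\bibitem{PP} H. Pedersen and Y. S. Poon, \emph{Hamiltonian constructions of Kähler--Einstein metrics and Kähler metrics of constant scalar curvature}, Comm. Math. Phys. \textbf{136} (1991).
\bibitem{PS} S. Picard and C. Suan, \emph{Flows of $G_2$-structures associated to Calabi--Yau manifolds}, Math. Res. Lett. \textbf{31} (2024).
\bibitem{P} S. T. Pindiprolu, \emph{Closed $G_2$-structures with fixed metric: compactness and almost-abelian fibres}, arXiv:2611.26292.
\bibitem{Schumacher} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012).
\bibitem{SZ} S. Sun and R. Zhang, \emph{Complex structure degenerations and collapsing of Calabi--Yau metrics}, arXiv:1906.03368.
\end{thebibliography}
\end{document}
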